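\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\FS}{{\mathfrak S_n}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\E}{{\mathsf E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title{Sharper Bounds on the Size of Codes in the Kendall Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A(n,d)$ be the largest number of permutations of $n$ elements at pairwise Kendall tau distance at least $d$. Barg and Mazumdar found the leading term of $\ln A(n,d)$, and we study the next one. For $n\ll d\ll n^2$, volume arguments confine $(d/n^2)A(n,d)^{1/n}$ to the interval from $e^{-2}$ to $2e^{-2}$. We lower the upper end to $\pi^{-3/2}$. We also improve the Gilbert--Varshamov bound at all distances up to nearly half the diameter. For $d=\Theta(n^{1+\epsilon})$ the gain is a factor of $\min(\epsilon,\frac12)\,n\ln n$. Finally, we obtain $t$-error-correcting codes of size $(1-o(1))\,n!/((t+1)n^t)$ for every fixed $t$.
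\end{abstract}

{\bfseries\itshape Index terms}---{\small\bf Gaussian states, Gilbert--Varshamov bound, Kendall tau distance, Mallows distribution, rank modulation.}

\section{Introduction}

The Kendall tau distance $d_\tau(\sigma,\omega)$ between two permutations in $\FS$ is the number of pairs $i<j$ that they put in opposite order. Its largest value is $N=\binom n2$. This metric models errors in rank modulation, where data is stored in the relative charge levels of $n$ flash memory cells \cite{JSB}. We write $A(n,d)$ for the largest size of a code in $\FS$ with minimum distance at least $d$, and $V(r)$ for the size of a ball of radius $r$.

The main theorem of Barg and Mazumdar \cite[Theorem 3.1]{BM} states that $\ln A(n,d)/\ln n!$ tends to $1$ for $d=O(n)$, to $1-\epsilon$ for $d=\Theta(n^{1+\epsilon})$ with $0<\epsilon<1$, and to $0$ for $d=\Theta(n^2)$. Constructions of this rate appear in \cite{MBZ}. Mao, Weed and Rigollet \cite{MWR} determined $\ln A(n,d)$ up to $O(n)$. To our knowledge, the best published estimates for $n\ll d\ll n^2$ are still the Gilbert--Varshamov (GV) and sphere packing bounds, which give
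\begin{equation}\label{eq:old}
 0.1353\approx e^{-2}\lesssim \frac d{n^2}A(n,d)^{1/n}\lesssim 2e^{-2}\approx0.2707 .
\end{equation}
The anticode, programming and spectral bounds of \cite{BE,LH,AJMR} are not known to change these constants. Nguyen \cite{Ng} improved the GV bound by a factor of order $\ln n$ when $d$ is fixed.

For a fixed number $t$ of errors, Barg and Mazumdar obtained codes of size about $n!/(c_tn^t)$, where $c_t$ is $t(t+1)$ or $t(t+2)$. Wang, Zhang, Yang and Ge \cite{WZYG} reduced $c_t$ to $2t+1$ and asked whether it could be reduced further. The value $c_1=2$ is in \cite{JSB}, and the Lee codes of Xiao and Zhou \cite{XZ} give $c_2=3$.

\vspace*{1mm}{\em Our results.} We replace the upper constant in (\ref{eq:old}) by $\pi^{-3/2}\approx0.1796$. The ratio between the upper and lower bounds on $A(n,d)$ thus drops from $(2+o(1))^n$ to less than $(1.327+o(1))^n$. On the other side, we multiply the GV bound $n!/V$, where $V=V(d-1)$, by $(1-o(1))\min\{\ln V,\frac12n\ln n\}$. We also show that one can take $c_t=t+1$ for all $t$. We do not determine the true constant in (\ref{eq:old}), nor do we prove that a limit exists.

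The upper bound uses the method of Alrabiah and Guruswami \cite{AG}, who bound binary codes by applying the pretty good measurement to the output of a classical--quantum channel; see also \cite{ABCR}. We apply it to pairs of coordinates, with a channel made of multimode Gaussian states. Our choice of these states is modeled on the interlacing parameters in the bounds for spherical codes and sphere packings of \cite{OAI}. The lower bound follows the graph approach of Jiang and Vardy \cite{JV}, in the form given to it for sphere packings by Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}. The new ingredient there is an estimate of the intersection of two Kendall balls. Concentration of measure was used for the same purpose in other metrics by Kim, Liu and Tran \cite{KLT}.

Section II collects facts about inversion vectors. Section III states and proves the asymptotic bounds, and Section IV treats $t$-error-correcting codes.

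\section{Inversion vectors and the volume of a ball}

Let $\inv(\sigma)$ be the number of inversions of $\sigma$, so that $d_\tau(\sigma,\omega)=\inv(\sigma\omega^{-1})$. We use both inversion vectors of $\sigma$,
$$
 x_\sigma(j)=|\{i<j:\sigma(i)>\sigma(j)\}|,\qquad y_\sigma(j)=|\{i>j:\sigma(i)<\sigma(j)\}| .
$$
The map $\sigma\mapsto x_\sigma$ is a bijection onto the integer box $0\le x(j)\le j-1$, and $\sigma\mapsto y_\sigma$ is a bijection onto the box $0\le y(j)\le n-j$. The entries of either vector add up to $\inv(\sigma)$, and
\begin{equation}\label{eq:pos}
 \sigma(j)=j-x_\sigma(j)+y_\sigma(j).
\end{equation}
Each pair $i<j$ contributes to one entry of $x_\sigma$ only, so
\begin{equation}\label{eq:l1}
 \|x_\sigma-x_\omega\|_1\le d_\tau(\sigma,\omega).
\end{equation}
We also need the Diaconis--Graham inequality $\inv(\sigma)\le\sum_j|\sigma(j)-j|$ \cite{DG}.

Counting inversion vectors gives, for $1\le r\le N$,
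\begin{equation}\label{eq:vol}
 \max\Big\{\binom{n-1}r,\;2^{\min(r,n-1)},\;\Big(\frac r{en}\Big)^n\Big\}\le V(r)\le\binom{n-1+r}r\le\min\Big\{n^r,\;\Big(e+\frac{er}n\Big)^n\Big\}.
\end{equation}
The first two lower bounds count vectors with entries $0$ and $1$. The third counts the $l!\,l^{n-l}\ge(l/e)^n$ vectors with all entries below $l=\lfloor r/n\rfloor+1$. The upper bound in (\ref{eq:vol}) yields the left side of (\ref{eq:old}). It also shows that sphere packing cannot give a constant below $2e^{-2}$.

\section{Asymptotic bounds on the size of codes}

Our main result is the following theorem. Part (a) is proved in Sections \ref{sec:G}--\ref{sec:choice}, and part (b) in Sections \ref{sec:int} and \ref{sec:low}.

\begin{theorem}\label{thm:main}
Let $n\to\infty$.

(a) If $d=o(n^2)$, then
$$
 A(n,d)\le\Big(\frac{(1+o(1))\,n^2}{\pi^{3/2}\,d}\Big)^n .
$$

(b) Fix $\gamma>0$ and put $V=V(d-1)$. Uniformly for $2\le d\le(\frac12-\gamma)N$,
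$$
 A(n,d)\ge(1-o(1))\,\frac{n!}{V}\,\min\Big\{\ln V,\ \frac12n\ln n\Big\}.
$$
\end{theorem}

{\em Remark.} For $n\ll d\ll n^2$ it follows that $\ln A(n,d)=n\ln(n^2/d)-\kappa n$, where $\kappa=\kappa(n,d)$ lies between $\frac32\ln\pi-o(1)=1.717\ldots-o(1)$ and $2+o(1)$. For $d=\Theta(n^{1+\epsilon})$ with $0<\epsilon<1$, the minimum in (b) is asymptotic to $\min(\epsilon,\frac12)\,n\ln n$ by (\ref{eq:vol}).

\subsection{Gaussian states}\label{sec:G}

For a positive trace class operator $S$ and a bounded self-adjoint operator $Y$, put
$$
 W(S,Y)=\tr(YS^{1/2}YS^{1/2})\ge0 .
$$
The next lemma is due to Wigner, Yanase and Lieb \cite{Lieb}. We recall a proof by the method of \cite{PW}, which works in infinite dimension.

\begin{lemma}\label{lem:W}
We have $W(\int S_x\,d\mu,Y)\ge\int W(S_x,Y)\,d\mu$ for a finite measure $\mu$. If $S_1$ is the partial trace of $S$ over the second factor of a tensor product, then $W(S,Y\otimes I)\le W(S_1,Y)$.
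\end{lemma}
\begin{IEEEproof}
With $Z$ ranging over bounded operators,
$$
 W(S,Y)=\frac1\pi\int_0^\infty\inf_Z\big\{\tr S(Y-Z)^*(Y-Z)+t^{-1}\tr SZZ^*\big\}\frac{dt}{\sqrt t}.
$$
Indeed, in an eigenbasis of $S$ with eigenvalues $s_i$, the infimum can be taken entry by entry and equals $\sum_{i,j}|Y_{ij}|^2s_is_j/(s_i+ts_j)$. The integral turns each fraction into $\sqrt{s_is_j}$. The expression in braces is linear in $S$, which gives the first claim. Restricting to operators $Z\otimes I$ gives the second.
\end{IEEEproof}

Fix a real symmetric $k\times k$ matrix
$$
 \Gamma=\begin{pmatrix}a&b^T\\ b&\Gamma'\end{pmatrix},\qquad a\in\R,
$$
whose eigenvalues all exceed $1$. Let $\rho[\Gamma]$ be the operator on $L^2(\R^k)$ with kernel
$$
 \rho[\Gamma](u,v)=\frac1{\sqrt{\pi^k\det\Gamma}}\exp\Big(-\frac14(u+v)^T\Gamma^{-1}(u+v)-\frac14|u-v|^2\Big).
$$
Let $\rho_x$ be its translate by $x\in\R$ along the first coordinate vector $\mathbf e_1$. For $\nu,z\ge1$ define
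$$
 g(\nu^2)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2,\qquad
 \psi(z)=z-\sqrt{z(z-1)}=\frac1{1+\sqrt{1-1/z}} .
$$
We use four standard facts. The first two follow from Mehler's formula once $\Gamma$ is diagonalized, and the other two are Gaussian integrals.

\begin{enumerate}
\item[(G1)] The operator $\rho[\Gamma]$ is a tensor product with one factor for each eigenvalue $\nu^2$ of $\Gamma$. That factor has the eigenvalues $(1-\zeta)\zeta^j$, $j\ge0$, where $\zeta=(\nu-1)/(\nu+1)$. So $\rho[\Gamma]$ is positive and injective, with trace one and entropy $H(\Gamma)=\tr g(\Gamma)$.
\item[(G2)] The square of the kernel of $\rho[\Gamma]^{1/2}$ is a centered Gaussian density. Under it, $u$ has covariance $\Gamma/2$, and $u-v$ has covariance $\psi(\Gamma)$ and is independent of $u+v$.
\item[(G3)] In the state $\rho_x$, the position $u$ has law $\cN(x\mathbf e_1,\Gamma/2)$ and the momentum $-i\partial/\partial u_1$ has law $\cN(0,1/2)$. The partial trace of $\rho_x$ over the first variable is $\rho[\Gamma']$.
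\item[(G4)] The average of $\rho_x$ over $x\sim\cN(0,\lambda/2)$ is $\rho[\Gamma_\lambda]$, where $\Gamma_\lambda=\Gamma+\lambda\mathbf e_1\mathbf e_1^T$.
\end{enumerate}

Put $R=\sqrt{\Gamma'(\Gamma'-I)}$ and define $s>0$ by
\begin{equation}\label{eq:s}
 s^2=a-\frac12-b^TR^{-1}b=\int_0^1\frac{\det(\Gamma-uI)}{\det(\Gamma'-uI)}\,\frac{du}{\pi\sqrt{u(1-u)}} .
\end{equation}
The two expressions agree because the ratio of determinants equals $a-u-b^T(\Gamma'-uI)^{-1}b$, and the arcsine measure integrates $1/(z-u)$ to $1/\sqrt{z(z-1)}$.

\subsection{A bound from a measurement on the code}

\begin{proposition}\label{prop:up}
For every $\Gamma$ as above and $d=o(n^2)$,
$$
 \limsup_{n\to\infty}\frac d{n^2}A(n,d)^{1/n}\le\frac{\sqrt e}{2\pi}\,s\,e^{H(\Gamma')-H(\Gamma)} .
$$
\end{proposition}

To prove this, we draw a random pair of codewords. The two coincide only rarely if the code is large, yet their mean distance is always small.

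Let $\cC\subset\FS$ have size $M$, let $\Lambda=\Lambda(n)\to\infty$, and put $h=\Lambda/n$. For a vector $x$ write $\rho_x=\bigotimes_i\rho_{x_i}$. To $\sigma\in\cC$ we assign the cube $Q_\sigma=\prod_i((\sigma(i)-1)h,\sigma(i)h)$ and the average $\rho_\sigma$ of $\rho_x$ over $x\in Q_\sigma$. Let $S=M^{-1}\sum_\sigma\rho_\sigma$. Since $S$ is injective and $\rho_\sigma/M\le S$, there are operators $E_\sigma\ge0$ with
$$
 \rho_\sigma/M=S^{1/2}E_\sigma S^{1/2},\qquad\sum_\sigma E_\sigma=I .
$$
They form the pretty good measurement. The numbers
$$
 p(\sigma,\omega)=\tr(E_\sigma S^{1/2}E_\omega S^{1/2})=M^{-1}\tr(E_\sigma\rho_\omega)
$$
are a probability distribution on $\cC\times\cC$. The error terms in the next two lemmas do not depend on $\cC$. The first lemma is a strong converse, proved by typical subspaces as in \cite{Win}.

\begin{lemma}\label{lem:diag}
We have
$$
 \sum_\sigma p(\sigma,\sigma)\le o(1)+\frac1M\Big((1+o(1))\frac{\Lambda\sqrt{\pi e}}{2\pi}\,e^{H(\Gamma')-H(\Gamma)}\Big)^n .
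$$
\end{lemma}
\begin{IEEEproof}
Put $\delta=n^{-1/3}$ and write the space as $L^2(\R^n)\otimes L^2(\R^{k-1})^{\otimes n}$. Define three projections.
\begin{itemize}
\item $\Pi_1$ restricts a function on $\R^n$ to the set $\{u:\sum_i\dist(u_i,[0,\Lambda])\le an\}$. For any $\theta>0$ this set has volume at most $e^{\theta an}(\Lambda+2/\theta)^n$, which is $((1+o(1))\Lambda)^n$ for $\theta=\Lambda^{-1/2}$.
\item $\Pi_2$ restricts its Fourier transform to the ball $|\xi|^2\le n(1+\delta)/2$, of volume at most $(\pi e(1+\delta))^{n/2}$.
\item $\Pi_3$ is the spectral projection of $\rho[\Gamma']^{\otimes n}$ for the eigenvalues at least $e^{-n(H(\Gamma')+\delta)}$. Its rank is at most $e^{n(H(\Gamma')+\delta)}$.
\end{itemize}
The operator $G=\Pi_1\Pi_2\otimes\Pi_3$ therefore satisfies
$$
 \tr GG^*\le\Big((1+o(1))\frac{\Lambda\sqrt{\pi e}}{2\pi}\,e^{H(\Gamma')}\Big)^n .
$$
By (G1), (G3) and Chebyshev's inequality, each projection has probability $1-o(1)$ in the state $\rho_x$, uniformly for $x\in[0,\Lambda]^n$. Hence $(I-G)\rho_x^{1/2}$ has Hilbert--Schmidt norm $o(1)$, and $\rho_x-G\rho_xG^*$ has trace norm $o(1)$. Likewise, the eigenvalues of $\rho_x$ above $e^{-n(H(\Gamma)-\delta)}$ have sum $o(1)$. It follows that
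$$
 \tr(E_\sigma\rho_x)\le e^{-n(H(\Gamma)-\delta)}\tr(E_\sigma GG^*)+o(1).
$$
Average over $x\in Q_\sigma$, sum over $\sigma$, and divide by $M$.
\end{IEEEproof}

\begin{lemma}\label{lem:mean}
We have
$$
 \sum_{\sigma,\omega}p(\sigma,\omega)\,d_\tau(\sigma,\omega)\le(1+o(1))\frac{s\,n^2}{\sqrt\pi\,\Lambda}.
$$
\end{lemma}
\begin{IEEEproof}
Fix $\eta>0$ and a Lipschitz function $\chi:\R\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes outside $[-\eta,1+\eta]$. For $x\in\R^2$ put
$$
 f(x)=\sgn(x_1-x_2)\,\chi(x_1/\Lambda)\,\chi(x_2/\Lambda).
$$
Let $Y$ be a bounded self-adjoint operator on $L^2(\R^k)^{\otimes2}$, to be chosen below. For a finite measure $\mu$ on $\R^2$ define $S_\mu=\int\rho_x\,d\mu$ and
$$
 \cE(\mu)=\int f^2\,d\mu-2\int f(x)\tr(Y\rho_x)\,d\mu+W(S_\mu,Y).
$$
This functional is homogeneous of degree one. By Lemma \ref{lem:W} it is superadditive, and $\cE(\mu)\ge\int W(\rho_x,Y-f(x)I)\,d\mu\ge0$. So it is also increasing in $\mu$.

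(i) {\em Reduction to two coordinates.} For $i\ne j$ let $f_{ij}(\sigma)=\sgn(\sigma(i)-\sigma(j))$, so that
$$
 4\,d_\tau(\sigma,\omega)=\sum_{i\ne j}\big(1-f_{ij}(\sigma)f_{ij}(\omega)\big).
$$
Let $\mu_{ij}$ be the law of $(x_i,x_j)$ for $x$ uniform in $\bigcup_{\sigma\in\cC}Q_\sigma$. Let $Y_{ij}$ be $Y$ acting on the factors $i$ and $j$, and put $\Phi=\sum_\sigma f_{ij}(\sigma)E_\sigma$. Then
$$
 0\le W(S,Y_{ij}-\Phi)=W(S,Y_{ij})-2\int f\tr(Y\rho_x)\,d\mu_{ij}+\sum_{\sigma,\omega}p(\sigma,\omega)f_{ij}(\sigma)f_{ij}(\omega).
$$
Lemma \ref{lem:W} gives $W(S,Y_{ij})\le W(S_{\mu_{ij}},Y)$, and therefore
$$
 \sum_{\sigma,\omega}p(\sigma,\omega)\big(1-f_{ij}(\sigma)f_{ij}(\omega)\big)\le\cE(\mu_{ij}).
$$
A permutation uses each ordered pair of distinct ranks exactly once. So, whatever the code, $\sum_{i\ne j}\mu_{ij}$ is at most $h^{-2}$ times Lebesgue measure on $[0,\Lambda]^2$. The latter measure is at most $\mu_\lambda=e^{(2\Lambda^2-|x|^2)/\lambda}dx$ for every $\lambda>0$. Thus
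\begin{equation}\label{eq:red}
 4\sum_{\sigma,\omega}p(\sigma,\omega)\,d_\tau(\sigma,\omega)\le h^{-2}\cE(\mu_\lambda).
\end{equation}

(ii) {\em Choice of $Y$.} Let $\ell=(1,\ell')$ with $\ell'=-R^{-1}b$. Let $Y$ be multiplication by $F(\ell^Tu^{(1)},\ell^Tu^{(2)})$, where $F\in L^2(\R^2)$ is real and bounded. Put
$$
 s_1^2=\tfrac12\ell^T\Gamma\ell,\qquad s_2^2=\tfrac12+\ell'^T\psi(\Gamma')\ell' .
$$
Since $\psi(\Gamma')=\Gamma'-R$, we have $2s_1^2-s_2^2=a-\frac12+2b^T\ell'+\ell'^TR\ell'=s^2$.

We now keep $n$ fixed and let $\lambda\to\infty$. By (G3), $\tr(Y\rho_x)$ is the convolution of $F$ with $\cN(0,s_1^2I)$. By (G4), $S_{\mu_\lambda}=\pi\lambda e^{2\Lambda^2/\lambda}\rho[\Gamma_\lambda]^{\otimes2}$. So (G2) gives
$$
 W(S_{\mu_\lambda},Y)=\pi\lambda e^{2\Lambda^2/\lambda}\;\E\,F(m+w/2)F(m-w/2),
$$
where $m$ and $w$ are independent centered Gaussian vectors in $\R^2$, with covariances $(\lambda/2+O(1))I$ and $(\ell^T\psi(\Gamma_\lambda)\ell)I$. As $\Gamma_\lambda^{-1}\to0\oplus\Gamma'^{-1}$, the second covariance tends to $s_2^2I$. The density of $m$ multiplied by $\pi\lambda$ tends to $1$ boundedly. Dominated convergence and Plancherel's theorem now give
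$$
 \lim_{\lambda\to\infty}\cE(\mu_\lambda)=\int\Big(|\hat f|^2-2\operatorname{Re}\big(\hat f\,\overline{\hat F}\big)e^{-s_1^2|\xi|^2/2}+|\hat F|^2e^{-s_2^2|\xi|^2/2}\Big)d\xi .
$$
Take $\hat F=\hat f\,e^{(s_2^2-s_1^2)|\xi|^2/2}$ on a disk centered at the origin, and $\hat F=0$ outside it. As the disk grows, the right side tends to
\begin{equation}\label{eq:dir}
 \int|\hat f|^2\big(1-e^{-s^2|\xi|^2/2}\big)d\xi=\frac12\,\E\int\big(f(x+w)-f(x)\big)^2dx,\qquad w\sim\cN(0,s^2I).
\end{equation}

(iii) {\em Evaluation.} The sign of $x_1-x_2$ changes under a shift by $w$ only in a strip, which meets the support of $f$ in area at most $(1+2\eta)\Lambda|w_1-w_2|$. The change of the two cutoff factors has $L^2$ norm $O_\eta(|w|)$. Since $\E|w_1-w_2|=2s/\sqrt\pi$, the quantity (\ref{eq:dir}) is at most $4(1+2\eta)s\Lambda/\sqrt\pi+O_\eta(\sqrt\Lambda)$. Substitute this in (\ref{eq:red}) and recall that $\eta$ is arbitrary.
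\end{IEEEproof}

To prove Proposition \ref{prop:up}, let $\cC$ have distance at least $d$. Fix $\eta>0$ and take $\Lambda=(1+\eta)sn^2/(\sqrt\pi\,d)$, which tends to infinity. Lemma \ref{lem:mean} gives
$$
 d\Big(1-\sum_\sigma p(\sigma,\sigma)\Big)\le(1+o(1))\frac d{1+\eta},
$$
so $\sum_\sigma p(\sigma,\sigma)$ is bounded away from zero. Lemma \ref{lem:diag} then yields
$$
 M^{1/n}\le(1+\eta+o(1))\,\frac{\sqrt e}{2\pi}\,s\,e^{H(\Gamma')-H(\Gamma)}\,\frac{n^2}d,
$$
and we let $\eta\to0$.

{\em Remark.} For $k=1$, the limit $\Gamma\to\infty$ gives the constant $1/(\pi\sqrt e)\approx0.1931$, an analog of the Elias bound. The limit $\Gamma\to1$ gives $\sqrt{e/8}/\pi\approx0.1855$, an analog of the first linear programming bound. Letting $k$ grow improves on both.

\subsection{Choice of the matrix}\label{sec:choice}

Fix $z>1$. Let $J$ be the symmetric tridiagonal $k\times k$ matrix with zero diagonal and off-diagonal entries $\sqrt2,1,\dots,1$, and take
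$$
 \Gamma=\frac{z+1}2I+\frac{z-1}4J .
$$
Let $J'$ be $J$ without its first row and column. In terms of Chebyshev polynomials, $\det(2wI+J)=2T_k(w)$ and $\det(2wI+J')=U_{k-1}(w)$. Hence the numbers
$$
 \frac{z+1}2-\frac{z-1}2\cos\frac{j\pi}{2k},\qquad 1\le j\le2k-1,
$$
are the eigenvalues of $\Gamma$ for odd $j$ and of $\Gamma'$ for even $j$. All of them exceed $1$.

For $0\le u<1$ write $(z+1-2u)/(z-1)=\cosh\theta$. The ratio of determinants in (\ref{eq:s}) equals $\frac{z-1}2\sinh\theta\coth k\theta$. As $k\to\infty$ it decreases to $\sqrt{(z-u)(1-u)}$, so
$$
 \lim_{k\to\infty}s^2=\frac1\pi\int_0^1\sqrt{\frac{z-u}u}\,du\le\frac{2\sqrt z}\pi .
$$

The function $\phi(\vartheta)=g(\frac{z+1}2-\frac{z-1}2\cos\vartheta)$ is absolutely continuous on $[0,\pi]$, with $\phi(0)=0$ and $\phi(\pi)=g(z)$. The difference $H(\Gamma)-H(\Gamma')$ is the integral of $\phi'$ over every other one of the $2k$ equal subintervals of $[0,\pi]$. It therefore tends to $g(z)/2$. Finally, $g(z)=\ln(e\sqrt z/2)+o(1)$ as $z\to\infty$. Letting first $k$ and then $z$ tend to infinity, we obtain
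$$
 \inf_\Gamma\; s^2e^{2H(\Gamma')-2H(\Gamma)}\le\lim_{z\to\infty}\frac{2\sqrt z}\pi e^{-g(z)}=\frac4{\pi e}.
$$
Proposition \ref{prop:up} now gives the constant $\frac{\sqrt e}{2\pi}\cdot\frac2{\sqrt{\pi e}}=\pi^{-3/2}$, and Theorem \ref{thm:main}(a) is proved.

\subsection{Intersections of balls}\label{sec:int}

In this subsection and the next, $n$ is large, $1\le r\le(\frac12-\gamma)N$, $V=V(r)$ and $L=1+r/n$. Positive constants depend only on $\gamma$.

We compare the ball with the Mallows distribution $P(\sigma)\propto e^{-\beta\inv(\sigma)}$. Under $P$ the entries of $x_\sigma$ are independent, and $x_\sigma(j)$ takes the value $i\in\{0,\dots,j-1\}$ with probability proportional to $e^{-\beta i}$. The entries of $y_\sigma$ are also independent, with the same laws in reverse order.

\begin{lemma}\label{lem:mal}
There is a constant $c>0$ and a choice of $\beta\ge c/L$ such that $P(\sigma)\ge1/((N+1)V)$ whenever $\inv(\sigma)\le r$.
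\end{lemma}
\begin{IEEEproof}
The number $K(i)$ of permutations with $i$ inversions is symmetric about $N/2$. It is log-concave in $i$, being a convolution of log-concave sequences. Put $e^\beta=K(r)/K(r-1)$, so that $\beta\ge0$. Then $r$ is a most likely value of $\inv(\sigma)$, and
\begin{equation}\label{eq:mode}
 P(\inv(\sigma)=r)\ge1/(N+1).
\end{equation}
The bound on $P(\sigma)$ follows, since $K(r)\le V$ and $P(\sigma)$ does not increase with $\inv(\sigma)$.

Suppose that $\beta<c/L$ for a small $c$. If $L\ge n/100$, then $\E\inv(\sigma)\ge e^{-100c}N/2\ge r+\gamma N/2$. If $L<n/100$, then for every $j>n/2$ we have $P(x_\sigma(j)<5L)\le6e^{49c}/49\le1/4$, while $\inv(\sigma)>r$ as soon as $n/4$ entries are at least $5L$. In both cases Hoeffding's inequality gives $P(\inv(\sigma)\le r)\le e^{-\Omega(n)}$, contrary to (\ref{eq:mode}).
\end{IEEEproof}

\begin{lemma}\label{lem:int}
There is a constant $C$ with the following property. Two balls of radius $r$ whose centers are at distance at least
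$$
 r_0=\big\lceil CL\min(L,\sqrt n)\ln n\big\rceil
$$
have at most $n^{-10}V$ common points.
\end{lemma}
\begin{IEEEproof}
Take $\beta$ from Lemma \ref{lem:mal}. We first show that the mean rank $m(j)=\E\sigma(j)$ increases at a steady rate. Put $\varphi(y)=y/(e^y-1)$. Then
$$
 \alpha_j:=\E x_\sigma(j)=\frac{\varphi(\beta)-\varphi(\beta j)}\beta,\qquad m(j)=j-\alpha_j+\alpha_{n+1-j},
$$
where the second formula comes from (\ref{eq:pos}). The function $\varphi$ is strictly convex, $\varphi'(0)=-\frac12$, and $\beta n\ge c$. Hence
\begin{equation}\label{eq:slope}
 m(j+1)-m(j)\ge1+\varphi'(\beta j)+\varphi'(\beta(n-j))\ge\tfrac12+\varphi'(c/2)=:c_1>0 .
\end{equation}

By right invariance we may take the centers to be the identity and some $\omega$. The balls are then $B$ and $B\omega$, where $B=\{\sigma:\inv(\sigma)\le r\}$. Put $D=\sum_j|\omega(j)-j|\ge\inv(\omega)\ge r_0$ and
$$
 \Theta(\sigma)=\sum_j\sgn(\omega(j)-j)\,\sigma(j).
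$$
By (\ref{eq:slope}), $\E\Theta(\sigma\omega)-\E\Theta(\sigma)\ge c_1D$.

By (\ref{eq:pos}), each of $\Theta(\sigma)$ and $\Theta(\sigma\omega)$ is a constant plus a signed sum of entries of $x_\sigma$ plus a signed sum of entries of $y_\sigma$. Each of these sums has at most $\min(n,D)$ terms. Its terms are independent, and the probability that one has absolute value at least $i$ is at most $e^{-\beta i}\le e^{-ci/L}$. Apply Bernstein's inequality \cite[Sect.~2.8]{Ver} to the two sums separately. It shows that each of $\Theta(\sigma)$ and $\Theta(\sigma\omega)$ deviates from its mean by $c_1D/2$ or more with probability at most
$$
 4\exp\Big(-c_2\min\Big\{\frac{D^2}{\min(n,D)L^2},\ \frac DL\Big\}\Big).
$$
For large $C$ this is at most $n^{-13}$.

Let $\theta$ be the midpoint of the two means. By Lemma \ref{lem:mal}, at most $(N+1)Vn^{-13}$ points of $B$ have $\Theta\ge\theta$, and at most as many points of $B\omega$ have $\Theta<\theta$. Every common point is of one of these two kinds.
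\end{IEEEproof}

\subsection{Beyond the Gilbert--Varshamov bound}\label{sec:low}

We use the following result \cite[Theorem 1.3]{CJMS}.

\begin{theorem}\label{thm:cjms}
Let a graph have $v$ vertices and maximum degree at most $\Delta$. Suppose that any two distinct vertices have at most $2^{-7}\Delta(\ln\Delta)^{-7}$ common neighbors. Then the graph has an independent set of size at least $(1-o(1))\,v\ln\Delta/\Delta$, where $o(1)\to0$ as $\Delta\to\infty$.
\end{theorem}

We now prove Theorem \ref{thm:main}(b) with $r=d-1$. Suppose first that $r\ge n^{1/4}$, and put $\Delta_0=V/(nV(r_0))$. We claim that
\begin{equation}\label{eq:D0}
 \ln\Delta_0\ge(1-o(1))\min\{\ln V,\tfrac12n\ln n\}.
\end{equation}
This follows from (\ref{eq:vol}), in three cases.
\begin{itemize}
\item If $r<n$, then $\ln V(r_0)=O(\ln^2n)$ and $\ln V=\Omega(n^{1/4})$.
\item If $r\ge n$ and $L\le n^{1/3}$, then $\ln V(r_0)=O(n^{2/3}\ln^2n)$ and $\ln V=\Omega(n)$.
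\item If $L>n^{1/3}$, then $\ln V=n\ln L+O(n)$ and $\ln V(r_0)\le n\max\{0,\ln(L/\sqrt n)\}+O(n\ln\ln n)$.
\end{itemize}
In particular, $\Delta_0\ge\exp(\Omega(n^{1/4}))$.

Select each permutation independently with probability $\Delta_0/V$. By Chernoff's bound, Lemma \ref{lem:int}, and a union bound over at most $(n!)^2$ choices of centers, the following hold with probability $1-o(1)$:
\begin{itemize}
\item the number of selected points is $(1+o(1))\,n!\,\Delta_0/V$;
\item every ball of radius $r$ contains at most $\Delta=(1+1/n)\Delta_0$ of them;
\item two such balls with centers at distance at least $r_0$ share at most $2n^{-10}\Delta$ of them.
\end{itemize}
Delete every selected point that has another one within distance $r_0$. Given that a point is selected, it is deleted with probability at most $V(r_0)\Delta_0/V=1/n$. By Markov's inequality, there is an outcome with the three properties above in which only an $o(1)$ fraction is deleted.

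Join two remaining points if their distance is at most $r$. Since $\ln\Delta\le n\ln n$, Theorem \ref{thm:cjms} applies to this graph. It gives a code of distance at least $d$ and size at least $(1-o(1))\,n!\ln\Delta/V$, which suffices by (\ref{eq:D0}).

It remains to treat $r<n^{1/4}$. For $r=1$ the even permutations suffice. For $r\ge2$ apply Theorem \ref{thm:t} below, whose proof is independent of this section. Take $t=\lceil r/2\rceil\le2r/3$ and let $q$ be a power of two in $[n,2n)$. Since $V\ge\binom{n-1}r\ge(n^{3/4}/2)^r$, for large $n$ we get
$$
 \frac{A(n,d)\,V}{n!}\ge\frac{(n^{3/4}/2)^r}{2(t+1)(2n)^t}\ge\frac{(n^{1/12}/4)^r}{2(r+1)}\ge r\ln n\ge\ln V .
$$
The proof of Theorem \ref{thm:main} is complete.

\section{Larger $t$-error-correcting codes}

Like \cite{BM} and \cite{WZYG}, we apply the Bose--Chowla theorem \cite{BC} to inversion vectors. For a prime power $q$ and $m=(q^{t+1}-1)/(q-1)$, this theorem provides $q+1$ residues modulo $m$ such that different multisets of $t$ of them have different sums. By padding with a common residue, the same holds for multisets of any one size below $t$.

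The construction of \cite{WZYG} fixes a Bose--Chowla checksum together with the number of inversions modulo $2t+1$. We nearly halve this modulus by the classical device of a parity bit. The bit is stored in the entry $x_\sigma(1)$, which is otherwise always zero.

\begin{theorem}\label{thm:t}
Let $t\ge1$, let $q\ge n-1$ be a prime power, and let $m=(q^{t+1}-1)/(q-1)$. Then
$$
 A(n,2t+1)\ge\frac{n!}{(t+1)m}.
$$
\end{theorem}
\begin{IEEEproof}
Let $h_1,\dots,h_n$ be distinct Bose--Chowla residues. Obtain $\tilde x_\sigma$ from $x_\sigma$ by setting the first entry to $0$ or $1$ so that the sum of all entries is even. Give $\sigma$ the color
$$
 \Big(\frac12\sum_j\tilde x_\sigma(j)\bmod(t+1),\ \ \sum_jh_j\tilde x_\sigma(j)\bmod m\Big).
$$
Suppose that $\sigma$ and $\omega$ have the same color and $d_\tau(\sigma,\omega)\le2t$. Put $u=\tilde x_\sigma-\tilde x_\omega$. By (\ref{eq:l1}) we have $\|u\|_1\le2t+1$. The sum $\sum_ju(j)$ is divisible by $2t+2$, so it is zero. The positive and negative parts of $u$ therefore define two disjoint multisets of residues of the same size, which is at most $t$. These multisets have equal sums modulo $m$, so both are empty and $\sigma=\omega$.

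Every color class is thus a code of distance at least $2t+1$, and there are at most $(t+1)m$ classes.
\end{IEEEproof}

Taking $q$ to be the least prime that is at least $n-1$, we get for every fixed $t$
$$
 \frac{1-o(1)}{t+1}\le\frac{n^t}{n!}A(n,2t+1)\le t!+o(1),
$$
where the upper estimate is the sphere packing bound. The remaining factor $(t+1)!$ is open, as is the gap between $e^{-2}$ and $\pi^{-3/2}$ left by Theorem \ref{thm:main}.

\end{document}
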